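# Maximum efficiency of Feynman's ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the colloidal version of Feynman's ratchet, a particle diffuses at temperature $T_B$ while Metropolis moves at temperature $T_A$ switch its potential between a flat and a sawtooth mode. The measured efficiency is 0.0015, and the Carnot efficiency $\eta_C$ has been considered out of reach. We find the exact supremum of the efficiency for $T_A>T_B$, over all sawtooth shapes, energy offsets, loads and attempt rates. It equals $\eta_C$ when $T_A\le 2T_B$ and $1/(4\eta_C)$ when $T_A>2T_B$. The unmodified ratchet can therefore approach Carnot efficiency, but only up to a critical temperature ratio, beyond which a hotter pawl makes the best engine worse. We also prove that confining the switching to two positions restores the Carnot limit for any pair of temperatures.

---

Feynman argued that a ratchet and pawl placed between two heat reservoirs becomes reversible at its stall load [1]. Later analyses objected that the coupling which rectifies fluctuations also conducts heat, even when the wheel is at rest [2–4]. Bang *et al.* [5] built the device with a colloidal particle and a feedback-generated reservoir. They measured $\eta=0.0015$ against $\eta_C=0.9$ and concluded that Carnot efficiency cannot be achieved. They also speculated that switching only at selected positions would improve the engine.

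To our knowledge, the efficiency limit of this device has remained unknown. The discrete model behind it reaches $\eta_C/9$ near equilibrium [6]. For the randomly flashing sawtooth, which corresponds to $T_A=\infty$, Parrondo *et al.* found optima of 3–5% at one fixed asymmetry [7]. Localized transitions [8] and added barriers [9] are known to help isothermal motors. Carnot efficiency can be approached in other designs, including a two-diode engine [10] and a mechanical ratchet with high barriers and a vanishing pawl mass [11]. None of these results gives the optimum of the machine in Ref. [5].

Here we determine that optimum. For $T_A>T_B$ and a spatially uniform attempt rate, we prove

$$
\sup\eta=\begin{cases}\eta_C, & T_A\le 2T_B,\\[2pt] \dfrac{1}{4\eta_C}, & T_A>2T_B,\end{cases}\qquad \eta_C=1-\frac{T_B}{T_A}. \tag{1}
$$

The supremum runs over the depth, period, asymmetry and energy offset of the sawtooth, the load, and the attempt rate. We first construct engines that approach these values, then prove that no engine exceeds them. Finally we treat position-selective switching.

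We use the reaction-diffusion model of Ref. [5], with $k_BT_B$ and the diffusion constant set to one. Let $\tau=T_B/T_A$ and $\epsilon=1-\tau$. The two modes have potentials $fx$ and $fx+V(x)$. The sawtooth $V$ has slope $u$ on its rising face $(-b,0)$ and slope $-s$ on its falling face $(0,a)$. Its period is $L=a+b$, its depth is $E=ub=sa$, and its crest height $H=V(0)$ is arbitrary. The switching rates are $k=\Gamma\min(1,e^{-\tau V})$ from the flat mode and $ke^{\tau V}$ back to it.

The stationary densities $p$ (flat) and $q$ (sawtooth) are positive and periodic. With $w=e^{\tau V}q$, they obey

$$
J_1=-p'-fp,\qquad J_2=-q'-(f+V')q,\qquad J_2'=-J_1'=\sigma\equiv k(p-w). \tag{2}
$$

The total current $J=J_1+J_2$ is constant. The power is $W=fLJ$, and the heat flow from reservoir A is $Q=\oint V\sigma=\oint V'J_1$. For $T_A>T_B$ the efficiency is $\eta=W/Q$, which does not depend on how the densities are normalized. After a reflection if necessary, an engine has $f>0$ and $J>0$. We write

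$$
r=f/s,\qquad \delta=f/u,\qquad \alpha=1-r,\qquad\text{so that}\qquad fL=(r+\delta)E .
$$

In terms of $\rho=w/p$, $z=J_1/p$ and $y=J_2/q$, Eq. (2) gives $\oint y=-fL$ and

$$
(\ln\rho)'=z-y-\epsilon V',\qquad z'=-\frac{\sigma}{p}+z(z+f),\qquad y'=\frac{\sigma}{q}+y(y+f+V'). \tag{3}
$$

Multiplying the first equation by $J_1$ and integrating yields the usual entropy balance [12],

$$
\epsilon Q=W+\oint\left(\frac{J_1^2}{p}+\frac{J_2^2}{q}-\sigma\ln\rho\right). \tag{4}
$$

All three integrands are nonnegative, and $\oint J_1=-f\oint p<0$. Hence $\eta<\eta_C$.

To approach the values in Eq. (1), we set $s=1$, fix $0<r<\epsilon$ and $H>0$, and take the limits $b\to0$, $E\to\infty$ and $\Gamma\to0$ in this order. The equations for $(p,qe^V,J_1,J_2)$ have coefficients bounded uniformly in $b$. As $b\to0$, these four functions therefore become continuous across a vertical face. We are left with $V=H-x$ on $(0,E)$, the condition $q(0)=e^{-E}q(E)$, and

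$$
\eta=\frac{rJ}{J_1(0)+(r/E)\int_0^E p}. \tag{5}
$$

For the limit $E\to\infty$, normalize the switching flux so that $\int kp=\int kw=1$. Since $k\ge\Gamma e^{-\tau H}$, the quantities $\int p$, $J_1$ and $p$ stay bounded. So does $J$, as one sees by integrating $J_2=\alpha q-q'$ against a smooth bump in $(0,1)$. Thus $q(x)=q(E)e^{-\alpha(E-x)}+O(1)$, and the normalization forces $q(E)=O(e^{\tau E})$. It follows that

$$
kw=O\!\left(e^{-\tau x}+e^{-(\epsilon-r)(E-x)}\right).
$$

This source has unit mass and stays concentrated near the vertical face. Because $-p''-rp'+\Gamma p\ge kw$, the value $p(0)$ stays bounded away from zero. Along subsequences we obtain a nonzero solution of Eq. (2) on $x>0$, with $p$ integrable, $q$ bounded, $q(0)=0$ and $J_1(\infty)=0$. These conditions give

$$
J_1(0)=\int_0^\infty\sigma\,dx,\qquad J=\int_0^\infty(1-e^{-\alpha x})\,\sigma\,dx .
$$

For the limit $\Gamma\to0$, rescale so that $p(0)=1$. The Green function of $-q''+\alpha q'=\sigma$ lies between $0$ and $1/\alpha$, so $q\le\alpha^{-1}\int kp$. Hence $\int(1+x)kw=O(\Gamma^2)\int p$. Integrating $p'+rp=-J_1$ gives $r\int p\le1+\int xkw$, so $\int p\le 1/r+O(\Gamma^2)$ and $J_1=O(\Gamma)$. Therefore $p\to e^{-rx}$ in $L^1$, and Eq. (5) tends to

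$$
r\left[1-\frac{\int_0^\infty e^{-\alpha x}\mu(x)\,dx}{\int_0^\infty\mu(x)\,dx}\right],\qquad \mu(x)=e^{-rx}\min\!\left(1,e^{-\tau(H-x)}\right). \tag{6}
$$

Equation (6) has a simple meaning. The pawl re-engages at a distance $x$ beyond the crest with density proportional to $\mu$. The particle then slips back with probability $e^{-\alpha x}$.

Now let $H\to\infty$. If $r\le\tau$, the weight $\mu$ moves away from the crest and Eq. (6) tends to $r$. If $r>\tau$, the weight becomes proportional to $e^{-(r-\tau)x}$ and Eq. (6) tends to $r(1-r)/\epsilon$. For $T_A\le2T_B$ we have $\epsilon\le\tau$, and $r\uparrow\epsilon$ gives $\eta\to\eta_C$. For $T_A>2T_B$, the choice $r=1/2$ gives $\eta\to1/(4\eta_C)$.

It remains to prove that $\eta<1/(4\epsilon)$ for every engine with $\epsilon>1/2$. The proof determines the shape of $J_1$, uses it to bound $Q$ from below and $W$ from above, and compares the bounds. With $\kappa=f-\tau s$, the three shape properties we need are:

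- **(a)** In each period, $J_1$ is positive on a single interval $(x_1,x_0)$, with $x_0<a$. On this interval it increases up to a point $x_+\in(-b,0)$ and is nonincreasing afterwards.
- **(b)** The function $J_1'e^{(f+\epsilon u)x}$ is nonnegative and nonincreasing on $[-b,x_+]$.
- **(c)** The function $J_1e^{\kappa x}$ is nonincreasing for $0\le x\le x_0$.

To derive them, put $\Delta=p-w$ and $R=J_2+\epsilon V'q$. Equation (2) gives

$$
Y\equiv\Delta'+f\Delta=-J_1+e^{\tau V}R. \tag{7}
$$

Since $\oint J_1<0$ and $\oint y<0$, we have $\min J_1<0$ and $\max J_1>J$. At an extremum $\Delta=0$ and $J_1''=-kY$, with one-sided derivatives at corners. On the closed rising face, $J_1\le0$ implies $Y>0$. On the closed falling face, $J_1\ge J$ implies $Y<0$. The minimum thus lies inside the falling face, and the maximum lies at a point $x_+$ inside the rising face.

On the rising face, define $Z=\Delta'+(f+\epsilon u)\Delta=-J_1+e^{\tau V}J_2+\epsilon up$. It satisfies

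$$
Z'=(1+e^{\tau V})\sigma+\tau uZ-(\epsilon-\tau)uJ_1-\epsilon u(f+\tau u)p .
$$

Note that $Z\le0$ requires $J_1>0$. So if $\Delta\le0$ and $Z\le0$ at some point, both inequalities persist up to the crest. There they imply $\rho\ge1$, $z>0$ and $z>y$.

By Eq. (3), these three inequalities then persist along the falling face: $\rho$ and $z$ increase, and $(z-y)'\ge sz>0$ whenever $z=y$. This contradicts the negative minimum of $J_1$. Hence $Z>0$ wherever $\Delta\le0$ on the rising face. It follows that $\Delta<0$ on $[-b,x_+)$ and $\Delta>0$ on $(x_+,0]$. Since $k$ is nonincreasing on this face, (b) also follows.

On the falling face, define $M=(\epsilon-\tau)R+\epsilon\kappa q$. Then

$$
\begin{aligned}
Y'&=(1+e^{\tau V})\sigma+se^{\tau V}M,\\
R'&=\sigma+\epsilon s(R+\kappa q),\\
M'&=(\epsilon-\tau)\sigma+\epsilon\,[(\epsilon-\tau)s-\kappa]\,(R+\kappa q).
\end{aligned}
$$

Once $\Delta,Y,R,M$ are all nonnegative, they remain so. For $\kappa\ge0$ this follows from the equation for $R$, since $R\ge0$ implies $M\ge0$. For $\kappa<0$ it follows from the equation for $M$, since $M\ge0$ implies $R+\kappa q>0$. But $\Delta(a)=\Delta(-b)<0$, so this state is forbidden.

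Suppose now that a maximal interval with $\Delta<0$ ends at a point $x_2\in(0,a)$ where $J_1>0$. At $x_2$ we have $\Delta=0$ and $Y\ge0$, so $R/q\ge z>0$ by Eq. (7). For $\kappa\ge0$ this is already the forbidden state. For $\kappa<0$, consider the maximum of $\rho$ inside the interval. There Eq. (3) gives

$$
0\ge(\ln\rho)''=-\sigma\left(\frac1p+\frac1q\right)-s\,[(\epsilon-\tau)z+\epsilon\kappa].
$$

The bracket is therefore positive, and $z$ increases from there to $x_2$. Thus $M(x_2)>0$, and the state is again forbidden. The only stretch on which $J_1$ increases through positive values is therefore the one ending at $x_+$. This proves (a), and also (c) when $\kappa\le0$.

When $\kappa>0$, the forbidden state implies $Y<0$ on $[0,x_0]$. Since $ke^{-\tau sx}$ is nonincreasing there, so is $\sigma e^{\kappa x}$. Then $J_1(x)=\int_x^{x_0}\sigma\le\sigma(x)/\kappa$, which is (c).

Property (a) has a useful consequence. For $0\le\lambda<\max J_1$, the set $\{J_1>\lambda\}$ is an interval $(\ell,\ell')$ with $\rho(\ell)\ge1\ge\rho(\ell')$. By Eq. (3),

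$$
\epsilon\,[V(\ell')-V(\ell)]>-\int_\ell^{\ell'}y\,dx>0. \tag{8}
$$

The last inequality holds because $y<0$ inside the interval if $\lambda\ge J$. If $\lambda\le J$, then $y\ge0$ outside it, and the middle expression is at least $fL$. In particular, $r+\delta<\epsilon$. Equation (8) also shows that $\oint V'J_1^+\ge0$, where $J_1^+=\max(J_1,0)$. Finally, it shows that $J_1$ at a point of $(0,x_0)$ is at most its value at the same height on the rising face.

We next describe $J_1$ by a few numbers. Let $j(v)$ be its value on the rising face at height $v$ above the trough. Let $h$ be the height of $x_1$ if $x_1>-b$, and let $h=0$ otherwise. Define

$$
\beta=\epsilon+\delta,\qquad \chi(v)=\frac{\left(1-e^{-\beta(v-h)}\right)^+}{1-e^{-\beta(E-h)}} .
$$

By (b), $j$ is a concave function of $\chi$ between $h$ and its maximum. Hence $j^+/\chi$ is nonincreasing on $(h,E]$. We normalize the densities so that $\int_0^E j^+=\int_0^E\chi$. Then $J_1(0)\le1$, and $j'\ge\beta$ on $(0,h)$. Moreover, $\int j^+\omega\le\int\chi\,\omega$ for every nondecreasing weight $\omega(v)$.

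Now set

$$
\begin{aligned}
I&=\epsilon u\int_{-b}^0J_1^+\,dx, & D&=\epsilon s\int_0^aJ_1^+\,dx,\\
K&=\epsilon s\int_0^{x_0}J_1e^{-(s-f)x}\,dx,\qquad & \Pi&=D+\epsilon s\int_0^{x_0}J_1(e^{fx}-1)\,dx,
\end{aligned}
$$

where the last two integrals are zero if $x_0\le0$. These numbers satisfy

$$
K\le D\le\min(I,\Pi),\qquad K\le1-e^{-\Pi}. \tag{9}
$$

Here $D\le I$ is the inequality $\oint V'J_1^+\ge0$. For the last bound, (c) shows that $\tilde\jmath=J_1e^{\kappa x}$ lies in $[0,1]$. Also $K=\epsilon s\int\tilde\jmath\,e^{-\epsilon sx}$ and $\epsilon s\int\tilde\jmath\le\Pi$. The largest possible $K$ is obtained when $\tilde\jmath$ is a step function.

To bound the heat, consider the interval $\mathcal N=(x_0-L,x_1)$, where $z\le0<y$. Both $\ln\rho+\epsilon V$ and $\ln w+\epsilon V$ decrease on $\mathcal N$. On the rising face below height $h$ we thus have $\ln\rho\ge\epsilon(h-v)$. This part contributes at least $\epsilon\beta h^2/2$ to $-\int\sigma\ln\rho$.

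By Eq. (8), the preceding falling face below height $h$ also lies in $\mathcal N$. At equal heights it has the same $k$ and larger $\rho$ and $w$. Since $-\sigma\ln\rho=kw(1-1/\rho)\ln\rho$, it contributes at least $u/s=r/\delta$ times as much. Altogether,

$$
-\int_{\mathcal N}\sigma\ln\rho\;\ge\; N\equiv\frac{r+\delta}{\delta}\,\frac{\epsilon\beta h^2}{2}.
$$

Next, $J_1^2/p\ge4f|J_1|-4f^2p$ and $f\oint p=-\oint J_1$ give $\oint J_1^2/p\ge8f\oint J_1^+$. Using $\epsilon<1$, Eq. (4) then yields

$$
\epsilon Q\ge W+N+8(\delta I+rD). \tag{10}
$$

For a second bound, multiply the first of Eqs. (3) by $J_1$ and integrate over $\mathcal N$ only. This gives $\epsilon\int_{\mathcal N}V'J_1\ge N+\int_{\mathcal N}J_1^2/p$. Since $J_1^2/p\ge4fp'$,

$$
\int_{\mathcal N}\frac{J_1^2}{p}\ge4f\,[p(x_1)-p(x_0)]\ge4f\int_{x_1}^{x_0}J_1e^{f(x-x_1)}\,dx .
$$

Adding $\epsilon\oint V'J_1^+=I-D$, we find

$$
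\epsilon Q\ge I-D+N+4(\delta I+r\Pi). \tag{11}
$$

To bound the power, integrate $(qe^{V+fx})'=-J_2e^{V+fx}$ over one period:

$$
J\int_{-b}^ae^{V+fx}\,dx<\int_{-b}^aJ_1e^{V+fx}\,dx. \tag{12}
$$

The part of the right side beyond $x_0$ is nonpositive. This is immediate if $x_1\ge-b$. Otherwise $J_1\ge0$ on $(-b,x_0)$, and $\int_{-b}^aJ_1e^{fx}<0$ implies $\int_{x_0}^aJ_1e^{fx}<0$. By Eq. (8), $J_1e^V\le J_1e^{V(x_1)}$ on $(x_0,a)$, which gives the claim.

Let $G(\zeta)=\zeta/(1-e^{-\zeta})$. This function is convex, with $G(0)=1$, $0<G'<1$, and $G(\zeta)/\zeta$ decreasing. Let $\bar J$ be the average of $\chi$ over $(0,E)$ with weight $e^{(1+\delta)v}$.

In Eq. (12), the weighted average of $J_1$ on the rising face is at most $\bar J$. The retained part of the falling face has weighted average $G(\alpha E)K/(\epsilon E)$. This is also at most $\bar J$, by the equal-height comparison and $\alpha<1+\delta$. The rising face carries at most a fraction $b/L=\delta/(r+\delta)$ of the total weight. Consequently,

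$$
W\le\delta E\bar J+rG(\alpha E)K/\epsilon. \tag{13}
$$

With $\zeta=\beta(E-h)$, direct integration gives

$$
g\equiv\frac{\beta I}{\epsilon}=G(\zeta)-1,\qquad m\equiv\beta\int_0^E\chi\,e^{-\beta(E-v)}\,dv=1-\frac{\zeta}{e^\zeta-1}.
$$

We have $(1+g)m\le\frac43g$. Indeed, this is equivalent to $(\zeta-4)e^{2\zeta}+(3\zeta^2-\zeta+8)e^\zeta-4\ge0$. The coefficient of $\zeta^n/n!$ in this expression is $0,0,0,3,8,15,28,63$ for $n=0,\dots,7$, and it is evidently positive for $n\ge8$. Writing $X=\epsilon(1+g)m/\beta$, and using $m\le1$ and $4g\le(1+g)^2$, we obtain

$$
X\le\min\!\left(\tfrac43I,\,I+1\right),\qquad \frac{\epsilon m^2}{\beta}\le\min\!\left(\tfrac49I,\,1\right). \tag{14}
$$

The listed properties of $G$ also give

$$
E\bar J\le\frac{1+\delta}{\beta}\,(1+g+\beta h)\,\frac m\beta,\qquad G(\alpha E)\le\max\!\left(1,\frac\alpha\beta\right)+\frac{\alpha g}{\beta}+\alpha h .
$$

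Since $(1+\delta)/\beta\le1/\epsilon$, Eq. (13) becomes

$$
\epsilon^2W\le\delta X+\nu I+rK+(\delta m+\nu)\,\epsilon h,\qquad \nu\equiv r\alpha K\le\tfrac14. \tag{15}
$$

We now suppose that $\eta\ge1/(4\epsilon)$ and derive a contradiction. Under this assumption, $\epsilon Q\le4\epsilon^2W$ and $\epsilon Q-W\le3\epsilon^2W$. To eliminate $h$, maximize over it and apply the Cauchy–Schwarz inequality. For $n=3,4$ this gives

$$
n(\delta m+\nu)\epsilon h-N\le\frac{n^2}{2}\,\delta S,\qquad S\equiv\frac\epsilon\beta\left(\delta m^2+r\alpha^2K^2\right).
$$

Because $r\alpha^2\le\frac4{27}$, Eqs. (9) and (14) imply $S\le\min\left(\frac{16}{27}I,\;1,\;\delta+\frac4{27}\right)$. Combining Eq. (15) with Eqs. (10) and (11), respectively, we get

$$
\delta\left(8I-3X-\tfrac92S\right)+r(8D-3K)\le3\nu I, \tag{16}
$$

$$
I(1-4\nu)+4r(\Pi-K)-D\le\delta\,[\,4(X-I)+8S\,]. \tag{17}
$$

The coefficient of $\delta$ in Eq. (16) is at least $\frac43I>0$. Hence $K>0$ and

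$$
\alpha I>\frac{8D}{3K}-1\ge\frac53. \tag{18}
$$

The same coefficient is also at least $5I-\frac{15}2\ge\frac53(3I-5)>0$, while $r(8D-3K)\ge5\nu$. Equation (16) thus gives $\delta\le\frac35\nu\le\frac3{20}$. The right side of Eq. (17) is then at most $\frac35\nu\left[4+8\left(\frac3{20}+\frac4{27}\right)\right]<4\nu$.

Put $c=4r\alpha\in(0,1]$, so that $4\nu=cK<1$. Multiplying Eq. (17) by $\alpha$ and inserting Eq. (18), we find

$$
F(D)\equiv\frac{8D}{3K}-1-\left(\alpha+\tfrac83c\right)D+c\,\Pi-\alpha cK<0. \tag{19}
$$

The function $F$ is affine in $D$, and $K\le D\le\Pi$. It suffices to show that $F$ is positive at both endpoints. For $0\le r\le1$, elementary maximization gives $\alpha(1+c)<\frac43$, $\alpha c<\frac35$ and $\alpha+\frac53c<\frac{20}9$.

At the lower endpoint,

$$
F(K)\ge\tfrac53-\tfrac43K+c\left(\Pi-\tfrac83K\right).
$$

This expression is affine in $c$ and positive at $c=0$. At $c=1$ it is at least $\ln4-\frac43>0$, because $\Pi\ge-\ln(1-K)\ge4K-3+\ln4$.

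At the upper endpoint, $\Pi/K\ge G(\Pi)$ gives

$$
F(\Pi)>\tfrac83\left[G(\Pi)-\tfrac56\Pi-\tfrac35\right]>0 .
$$

The bracket is positive because the tangent to the convex function $G$ at $2.4$ gives $G(\Pi)\ge0.63+0.836\,\Pi$. This contradicts Eq. (19) and completes the proof of Eq. (1).

The loss above $T_A=2T_B$ comes from re-engagement too close to the crest, and the modification proposed in Ref. [5] removes it. Take any $T_A\ne T_B$, any fixed asymmetry, and $L=1$. Allow attempts only at two gates, each the limit of a narrow window with fast switching, so that $w=p$ at both.

Choose $H=\ln E$. Place one gate on the rising face where $V=0$, and the other on the falling face where $V=1/\epsilon$. Set $f=1-\xi$, with $\xi=\sqrt{\ln E/E}$. Normalize $pe^{fx}$ to equal $1$ at the first gate, and call its value at the second gate $\phi$. The mode currents are constant across the crest ($i_1,i_2$) and through the trough ($l_1,l_2$):

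$$
i_1=\frac{1-\phi}{\Omega_1},\qquad i_2=\frac{1-e\phi}{\Omega_2},\qquad l_1=\frac{\phi-e^f}{\Omega_1'},\qquad l_2=\frac{e\phi-e^f}{\Omega_2'} .
$$

The resistances are integrals of $e^{fx}$ (mode 1) and $e^{V+fx}$ (mode 2) over the corresponding arcs. For large $E$ they scale as $\Omega_1\asymp\xi^2$, $\Omega_2\asymp1$, $\Omega_1'\asymp1$ and $\Omega_2'\asymp1/E$.

The balance $J=i_1+i_2=l_1+l_2$ makes $\phi$ a weighted mean of $1$, $e^{-1}$, $e^f$ and $e^{-\xi}$. The leaks $i_2$ and $l_1$ are therefore $O(1)$. The identity $\Omega_1i_1+\Omega_2'l_2/e=1-e^{-\xi}$ then gives $J\asymp1/\xi$. Since $W=(1-\xi)J$ and $Q=(i_1-l_1)/\epsilon$, we have $W/Q=\epsilon[1+O(\xi)]$. When $T_A<T_B$, the heat from the hot reservoir is $W-Q$ and $\eta_C=1-T_A/T_B$. For either sign of the temperature difference,

$$
\eta=\eta_C-O\!\left(\sqrt{\ln E/E}\right). \tag{20}
$$

In conclusion, a sawtooth ratchet with a hot pawl and uniform Metropolis attempts can approach Carnot efficiency if and only if $T_A\le2T_B$. Its best efficiency peaks at $1/2$ when $T_A=2T_B$ and falls toward $1/4$ as $T_A\to\infty$. At the experimental temperatures $T_B=296$ K and $T_A=3000$ K, the exact limit is 0.277. Two gates raise it to the Carnot value 0.901, which confirms the speculation of Ref. [5].

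These limits are approached with deep teeth and impose no requirement on the power. As in Ref. [5], the motion is overdamped and the cost of running the controller is not counted, so the mechanical heat leaks of Refs. [2–4] are a separate matter. We have not determined the optimum for a cold pawl with uniform attempts.
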